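# A Weyl law for the resonances of radial Dirac and Schrödinger operators with arbitrary compactly supported potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iantchenko and Korotyaev counted the resonances of a radial Dirac operator in one fixed angular momentum channel, for an electrostatic potential with integrable derivative. We count the resonances of the full three-dimensional operator. For every nonzero spherically symmetric potential with integrable, compactly supported profile, the counting function is $2c_3a^3r^3+o(r^3)$. Here $a$ is the outer radius of the support and $c_d$ is the Zworski–Stefanov constant. The same proof gives $c_da^dr^d+o(r^d)$ for every nonzero bounded, compactly supported radial Schrödinger potential in odd dimension $d\ge3$. This removes the smoothness, reality and jump hypotheses from Zworski's 1989 theorem.

## 1. Introduction

### 1.1 The operators

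**Case D (Dirac).** Let $m\in\mathbb R$. Let $v,p,q\in L^1(0,\infty)$ be real, compactly supported and not all zero. The operator
$$-i\alpha\cdot\nabla+m\beta+v(|\mathbf x|)+p(|\mathbf x|)\beta+q(|\mathbf x|)\,i\beta\alpha\cdot\mathbf x/|\mathbf x|$$
on $\mathbb R^3$ is the direct sum, over $\kappa\in\mathbb Z\setminus\{0\}$, of $2|\kappa|$ copies of
$$H_\kappa=-i\sigma_2\partial_x+\frac\kappa x\sigma_1+m\sigma_3+V(x),\qquad V=vI+p\sigma_3+q\sigma_1;$$
see [T, §4.6]. For unbounded $V$ we take this sum as the definition. Put $a=\max\operatorname{supp}V$.

Continue the resolvent kernel of $H_\kappa$ from $\mathbb C_+$ through the continuous spectrum. Its poles in $\mathbb C_-$, with multiplicity, form the set $\mathcal R_\kappa$ of resonances. Put $\mathsf m_\kappa=2|\kappa|$.

**Case S (Schrödinger).** Let $d\ge3$ be odd. Let $W\in L^\infty((0,\infty);\mathbb C)$ be nonzero and compactly supported, and put $a=\max\operatorname{supp}W$. The operator $-\Delta+W(|\mathbf x|)$ on $\mathbb R^d$ splits into the operators
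$$-\partial_x^2+\kappa(\kappa-1)x^{-2}+W,\qquad \kappa=\ell+\tfrac{d-1}2,\quad \ell=0,1,\dots$$
Their multiplicities satisfy $\mathsf m_\kappa\sim 2\kappa^{d-2}/(d-2)!$. Here $\mathcal R_\kappa$ is the set of poles $\lambda\in\mathbb C$ of the continued resolvent at energy $\lambda^2$.

In both cases let $\mathcal R$ be the union of $\mathsf m_\kappa$ copies of each $\mathcal R_\kappa$, and put
$$n_\kappa(r)=\#\{\lambda\in\mathcal R_\kappa:|\lambda|\le r\},\qquad N(r)=\sum_\kappa\mathsf m_\kappa n_\kappa(r).$$

### 1.2 Previous results

*Dirac operators.* Iantchenko and Korotyaev [IK, Theorem 2.5] proved $n_\kappa(r)=2ar/\pi+o(r)$ for fixed $\kappa$, when $p=q=0$, $v\in L^2$ and $v'\in L^1$. Half-line operators without the term $\kappa/x$ are treated in [IK2] and, for $m=0$, in [KM]. These results are not uniform in $\kappa$, so they do not determine $N(r)$.

In three dimensions there are upper bounds in discs [KuM1], and local semiclassical upper and lower bounds [Kh, KuM2]. I know of no earlier asymptotic formula for $N(r)$.

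*Schrödinger operators.* Zworski [Z1] proved $N(r)\sim c_da^dr^d$ for real $W\in C^2[0,a]$ with $W(a)\ne0$. Stefanov [St] identified $c_d$ and showed that it is the sharp constant in the upper bound for the integrated counting function. Dinh and Vu [DV] obtained the remainder $O(r^{d-3/4+\varepsilon})$ under Zworski's hypotheses.

Maximal growth is also known for *generic* potentials, which need not be radial [C, DV, Cu]. These results do not decide the question for a given potential. On hyperbolic space, a Weyl law is known for radial potentials that vanish to finite order at the edge of the support [BC]. The optimal lower bound for general real potentials is an open problem [Z2, Cu].

### 1.3 New results

For $\operatorname{Re}\zeta>0$ put
$$\eta(\zeta)=\sqrt{1+\zeta^2}+\log\frac{\zeta}{1+\sqrt{1+\zeta^2}}.$$
Let $U(z)=2\max(0,\operatorname{Re}\eta(iz))$ for $z\in\mathbb C_-$, and $U=0$ elsewhere. This function is continuous and subharmonic, vanishes near $0$, and is $O(|z|)$.

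Put $\mu=\Delta U/2\pi$. This measure is carried by the real rays $|z|\ge1$ and the arc $\{z\in\mathbb C_-:\operatorname{Re}\eta(iz)=0\}$. Define a measure $\mu_d$ and a constant $c_d$ by
$$\int\chi\,d\mu_d=\frac2{(d-2)!}\int_0^\infty\nu^{d-1}\!\int\chi(\nu z)\,d\mu(z)\,d\nu,\qquad c_d=\frac d{\pi(d-2)!}\int_{\mathbb C}\frac{U(z)}{|z|^{d+2}}\,dA(z).$$
This is the constant of [St, DV]. Convergence of measures will always mean convergence against $C_c(\mathbb C)$.

**Theorem 1.** *For every potential in Case D, as $r\to\infty$,*
$$N(r)=2c_3a^3r^3+o(r^3),\qquad r^{-3}\sum_{\lambda\in\mathcal R}\delta_{a\lambda/r}\to2\mu_3 .$$

**Theorem 2.** *For every potential in Case S, as $r\to\infty$,*
$$N(r)=c_da^dr^d+o(r^d),\qquad r^{-d}\sum_{\lambda\in\mathcal R}\delta_{a\lambda/r}\to\mu_d .$$

The potential may vanish to infinite order at $a$ and change sign infinitely often there. In particular, Theorem 2 settles the lower bound problem for radial potentials. We claim no rate for the remainder.

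Both theorems rest on results for individual channels. In Case D put $\theta(x)=\int_x^av$. Call $\kappa$ *exceptional* if, almost everywhere on some interval $(a-\varepsilon,a)$,
$$q+ip=(e^{2i\theta}-1)\Big(\frac\kappa x+im\Big).\tag{1}$$

**Theorem 3.**

(i) *In both cases there is a set $\mathcal K\subset\mathbb N$ of density one such that*
$$\kappa^{-1}\sum_{\lambda\in\mathcal R_\kappa}\delta_{a\lambda/\kappa}\to\mu\qquad(\kappa\to\infty,\ \kappa\in\mathcal K).$$
*In Case D the same holds for $\mathcal R_{-\kappa}$.*

(ii) *In Case D at most one $\kappa$ is exceptional, and none is if $q=0$ or $v=0$. For each nonexceptional $\kappa$,*
$$n_\kappa(r)=2ar/\pi+o(r).$$
*All but $o(r)$ of these resonances lie within any prescribed angle of the real axis.*

Part (ii) extends the counting theorem of [IK] to $v\in L^1$ and to matrix potentials. The exception really occurs; see the remark after Lemma 4.

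We also remove the regularity hypotheses from the determinant identity of [IK, Theorem 2.1]. It is proved there for $v\in L^1\cap L^2$ bounded near $0$ with $v'\in L^1$.

Write $\hat j_n(z)=zj_n(z)$, where $j_n$ is the spherical Bessel function. Put $\Omega_0=\int_0^\infty v$, and $\Omega(t)=0$ for $|t|\le|m|$. For $|t|>|m|$ put
$$\Omega(t)=\int_0^\infty v(x)\Big(\frac{t+m}k\hat j_\kappa(kx)^2+\frac{t-m}k\hat j_{\kappa-1}(kx)^2\Big)dx,\qquad k=\operatorname{sgn}(t)\sqrt{t^2-m^2}.$$

**Theorem 4.** *Let $\kappa\ge1$ and $V=vI$, where $v\in L^1(0,\infty)$ is real and need not have compact support. Let $F$ be the Jost function divided by the free Jost function. Let*
$$D(\lambda)={\det}_2\big(I+|v|^{1/2}(H_\kappa^0-\lambda)^{-1}|v|^{1/2}\operatorname{sgn}v\big),$$
*where $H^0_\kappa$ is the free operator. Then for $\lambda\in\mathbb C_+$,*
$$F(\lambda)=D(\lambda)\exp\Big(i\Omega_0+\frac1\pi\lim_{R\to\infty}\int_{-R}^R\frac{\Omega(t)-\Omega_0}{t-\lambda}\,dt\Big).$$

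### 1.4 The method

The Jost function on the unphysical sheet is governed by the difference of the perturbed and free Weyl functions at $x=a$. A jump of the potential gives this difference an explicit leading term. Without a jump there need be no such term. However, it suffices to know that the difference is not exponentially small.

For one value of $\kappa$ this follows from local Borg–Marchenko uniqueness. After truncation near the origin, the difference is a bounded holomorphic function of $\kappa$ in a strip of width comparable to the frequency. A minimum modulus argument then carries the lower bound from that one channel to almost all channels.

Complex angular momentum goes back to Regge. Propagation of maximal growth along a holomorphic parameter was used in [C, DV], where the parameter is the potential. Here the parameter is $\kappa$, so the exceptional set consists of channels, and its contribution to $N(r)$ is negligible.

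## 2. Preliminaries

Until Section 7 we rescale so that $a=1$. Conjugation by $\sigma_2$ changes the signs of $\kappa,m,p,q$ and preserves (1). It therefore suffices to treat $\kappa\ge1$. A superscript $0$ refers to the zero potential with the same mass.

### 2.1 Free solutions

For $n\ge0$ put
$$g_n(z)=e^{iz}Q_n(-iz),\qquad Q_n(s)=\sum_{j=0}^n\frac{s^j}{j!}\prod_{l=0}^{j-1}\frac{2n-2l}{2n-l}.$$
Then $\hat h_n(z)=(2n-1)!!\,z^{-n}g_n(z)$ is the outgoing Riccati–Hankel function, and $|g_n(z)|\le e^{2|z|}$. We use the standard identities
$$g_n'=\frac{z\,g_{n-1}}{2n-1}\ \ (n\ge1),\qquad g_n(z)-g_n(-z)=\frac{2iz^n\hat j_n(z)}{(2n-1)!!},\qquad sQ_n''-2(s+n)Q_n'+2nQ_n=0 .$$

**Lemma 1.** *If $n\ge1$ and $|z|\le n/4$, then $|g_n(z)|\ge e^{-5|z|}$ and $|g_{n-1}(z)/g_n(z)|\le40$.*

*Proof.* We first recall the proof of Dočev's bound for the zeros of Bessel polynomials. The zeros $s_j$ of $Q_n$ are nonzero, and they are simple by the differential equation. Let $s_1$ have least modulus. The equation at $s_1$ gives
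$$s_1+n=\sum_{j\ne1}(1-s_j/s_1)^{-1}.$$
Each term has real part at most $1/2$, so $|s_1|\ge(n+1)/2$.

Hence $|g_n'/g_n|\le5$ for $|z|\le n/4$, which gives the first claim. The formula for $g_n'$ gives the second claim on $|z|=n/4$, and the maximum principle extends it to the disc. ∎

For $k^2=\lambda^2-m^2$, the equation $H^0_\kappa f=\lambda f$ has the solutions
$$\varphi^0=\frac{(2\kappa-1)!!}{k^\kappa}\begin{pmatrix}\frac{\lambda+m}k\hat j_\kappa(kx)\\ \hat j_{\kappa-1}(kx)\end{pmatrix},\qquad \psi(x,\lambda,k)=x^{-\kappa}\begin{pmatrix}g_\kappa(kx)\\ \frac{(\lambda-m)x}{2\kappa-1}g_{\kappa-1}(kx)\end{pmatrix}.$$
They satisfy $\det(\psi,\varphi^0)=1$ and
$$\psi(x,\lambda,k)-\psi(x,\lambda,-k)=\frac{2i(\lambda-m)k^{2\kappa-1}}{((2\kappa-1)!!)^2}\,\varphi^0(x,\lambda).\tag{2}$$

### 2.2 One system for both cases

In Case S put $m=0$. If $u$ solves the radial Schrödinger equation at energy $\lambda^2$, then $f=(-(u'-\kappa u/x)/\lambda,\ u)^T$ solves $H_\kappa f=\lambda f$ with $V=\operatorname{diag}(0,W/\lambda)$.

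In both cases put $w=i\lambda$ and $y=Lf:=(f_2+if_1,\ f_2-if_1)^T$. Then $\det L=2i$, and $\lambda\in\mathbb C_-$ means $\operatorname{Re}w>0$. The equation becomes
$$y'=Ay,\qquad A=w\sigma_3+\frac\kappa x\sigma_1+B,\tag{3}$$
where
$$B=\begin{pmatrix}-iv&q+i(m+p)\\ q-i(m+p)&iv\end{pmatrix}\ \text{(Case D)},\qquad B=\frac W{2w}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\ \text{(Case S)}.$$

In Case S we use (3) only for $|w|\ge1$. Thus $\operatorname{tr}A=0$, and $|B|,|B^0|\le h$ for a fixed $h\in L^1(0,1)$ with $h\ge1$.

Computing $\sigma_3A+A^*\sigma_3$ gives, for complex $\kappa$ as well,
$$(|y_1|^2-|y_2|^2)'\ge2\Big(\operatorname{Re}w-b-\frac{|\operatorname{Im}\kappa|}x\Big)|y|^2.\tag{4}$$
Here $b=\|W\|_\infty$ in Case S, while $b=0$ in Case D and for the free system.

Where $y_1\ne0$, the ratio $\rho=y_2/y_1$ satisfies
$$\rho'=\frac\kappa x(1-\rho^2)-2w\rho+B_{21}+(B_{22}-B_{11})\rho-B_{12}\rho^2,\tag{5}$$
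$$y_1'/y_1=w+\frac\kappa x\rho+B_{11}+B_{12}\rho.\tag{6}$$

From now on $y=L\varphi$ denotes the *regular solution*, normalized by $x^{-\kappa}y\to\mathbf e=(1,1)^T$ as $x\to0$. It is obtained by iterating
$$x^{-\kappa}y(x)=\mathbf e+\int_0^x(x/s)^{\kappa(\sigma_1-I)}(w\sigma_3+B(s))\,s^{-\kappa}y(s)\,ds .$$
The matrix power has norm $1$, so
$$|x^{-\kappa}y(x)-\mathbf e|\le\sqrt2\,\big(e^{|w|x+\int_0^xh}-1\big).\tag{7}$$
A second solution is at least of size $x^{-\kappa}$ near $0$. Hence $H_\kappa$ is in the limit point case there.

### 2.3 Jost functions

The normalized Jost function is
$$F_\kappa(\lambda,k)=\det\big(\psi(1,\lambda,k),\varphi(1,\lambda)\big).$$
For $\lambda\in\mathbb C_-$ choose $k$ with $\operatorname{Im}k<0$. The values on the unphysical and physical sheets are
$$F_\kappa^{\rm un}(\lambda)=F_\kappa(\lambda,k),\qquad F_\kappa^{\rm ph}(\lambda)=F_\kappa(\lambda,-k).$$

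*Case D.* The set $\mathcal R_\kappa$ consists of the zeros of $F^{\rm un}_\kappa$. Put $E_\kappa(\lambda)=F_\kappa(\lambda,k)F_\kappa(\lambda,-k)$. This product is even in $k$, hence entire in $\lambda$. Since $\overline{F_\kappa(\lambda,k)}=F_\kappa(\bar\lambda,-\bar k)$, it is real on $\mathbb R$.

By self-adjointness, $F^{\rm ph}_\kappa$ has no zeros in $\mathbb C_-$. For real $\lambda$ with $|\lambda|>|m|$, the two factors of $E_\kappa$ are complex conjugates. They cannot both vanish, because $\psi(\cdot,\lambda,\pm k)$ are independent by (2). So the zeros of $E_\kappa$ consist of $\mathcal R_\kappa$, its complex conjugate, and finitely many points of $[-|m|,|m|]$.

*Case S.* Write $\varphi_2=x^\kappa\hat u$. Then
$$\hat u(0)=1,\qquad \hat u'(x)=\int_0^x(s/x)^{2\kappa}(W(s)-\lambda^2)\hat u(s)\,ds.\tag{8}$$
The set $\mathcal R_\kappa$ consists of the zeros of the entire function
$$E_\kappa(\lambda):=F_\kappa(\lambda,\lambda)=g_\kappa(\lambda)\hat u(1)+\frac{g_{\kappa-1}(\lambda)}{2\kappa-1}\hat u'(1).\tag{9}$$
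On $\mathbb C_-$ we have $F^{\rm un}_\kappa(\lambda)=E_\kappa(\lambda)$ and $F^{\rm ph}_\kappa(\lambda)=E_\kappa(-\lambda)$. Also $E_\kappa\not\equiv0$, because large negative numbers are not eigenvalues. By Lemma 3 below, the multiplicity convention at $\lambda=0$ changes $N(r)$ only by a constant.

*Multiplicities.* The order of a zero equals the usual multiplicity, namely the rank of the residue of the resolvent. Indeed, near a zero of order $n$, the singular part of the resolvent kernel is that of $c(\lambda)\varphi(x,\lambda)\varphi(s,\lambda)^T/F_\kappa$, with $c\ne0$. The Taylor coefficients of $\varphi$ form a Jordan chain, so they are linearly independent. In terms of the first $n$ of them, the residue is an antitriangular matrix with nonzero antidiagonal, so it has rank $n$. In Case S the same argument applies to $\varphi_2$, with local parameter $\lambda^2\neq0$.

Define
$$\Phi_\kappa(w)=\rho(1)-\rho^0(1).$$
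Let $\operatorname{Re}w>0$ and $y_1(1)y_1^0(1)\ne0$. From (2),
$$F^{\rm un}_\kappa-F^{\rm ph}_\kappa=\frac{(\lambda-m)k^{2\kappa-1}}{((2\kappa-1)!!)^2}\,y_1(1)\,y_1^0(1)\,\Phi_\kappa(w).\tag{10}$$

The free solution $\xi=L\psi(\cdot,\lambda,-k)$ decays at infinity, so (4) gives $|\xi_1|<|\xi_2|$. Since $F^{\rm ph}_\kappa=\det(\xi,y)/\det(\xi,y^0)$ at $x=1$, we obtain
$$F^{\rm ph}_\kappa=\frac{y_1(1)}{y_1^0(1)}\cdot\frac{1-s_0\rho(1)}{1-s_0\rho^0(1)},\qquad s_0=\frac{\xi_1(1)}{\xi_2(1)},\quad|s_0|<1.\tag{11}$$

### 2.4 Subharmonic functions

Let $u_j$ be subharmonic and locally uniformly bounded above on a domain. By [H, Theorem 4.1.9], either $u_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along such a subsequence, $\limsup\sup_Ku_j\le\sup_Ku$ for every compact $K$.

Applying this to all subsequences, together with the maximum principle, gives two facts.

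* **(A)** If $u_j\le0$ and $u_j(z_j)\to0$ for points $z_j$ in a compact set, then $u_j\to0$ in $L^1_{\rm loc}$.
* **(B)** If $u_j$ converges locally in measure to a finite function $u$, then $u_j\to u$ in $L^1_{\rm loc}$, and $\Delta u_j\to\Delta u$ as measures.

## 3. Large angular momentum

**Lemma 2.** *Let $K$ be a compact subset of $\mathbb C\setminus\{is:s\in\mathbb R,\ |s|\ge1\}$. Put $w=\kappa\zeta$ and $R(x)=\sqrt{1+x^2\zeta^2}$. As $\kappa\to\infty$, uniformly for $\zeta\in K$ and $0<x\le1$,*
$$\rho(x)=R(x)-x\zeta+o(1),\tag{12}$$
$$\log|y_1(x)|=\kappa\log x+\kappa\operatorname{Re}\int_0^x\frac{R(s)-1}s\,ds+O(1).\tag{13}$$
*The same holds for $y^0$. In Case S we assume $|w|\ge1$.*

*Proof.* There is $c>0$ with $\operatorname{Re}R\ge c$ on $[0,1]\times K$. Put $\delta=\rho-R+x\zeta$, so that $\delta(0+)=0$. On any interval $(0,x_1)$ where $|\delta|\le c$, equation (5) reads
$$\delta'=-\frac\kappa x(2R+\delta)\delta+O(h).$$
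There $|\delta|'\le-c\kappa|\delta|/x+Ch$ almost everywhere, and hence
$$|\delta(x)|\le C\int_0^x(s/x)^{c\kappa}h(s)\,ds.\tag{14}$$

Splitting the integral at $(1-\varepsilon)x$ shows that the right side tends to $0$ uniformly in $x$. For large $\kappa$ it is less than $c/2$. Since $y\ne0$, the component $y_1$ cannot vanish while $\rho$ stays bounded. By continuity, (14) therefore holds on all of $(0,1]$. This proves (12).

By (14) and Fubini's theorem, $\int_0^1\kappa|\delta|\,dx/x\le C\|h\|_1/c$. Equation (6) reads $y_1'/y_1=\kappa(R+\delta)/x+O(h)$. Integrating it, with $x^{-\kappa}y_1\to1$, gives (13). ∎

**Lemma 3.** *There are constants $C$ and $\kappa_0$ such that:*

(a) *$|E_\kappa(\lambda)|\le Ce^{C|\lambda|}$ for all $\kappa\ge1$ and $\lambda\in\mathbb C$;*

(b) *for $\kappa\ge\kappa_0$, the function $E_\kappa$ has no zeros in $|\lambda|\le\kappa/100$, and $|E_\kappa(0)|\ge1/C$;*

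(c) *$n_\kappa(r)\le C(1+r)$ for all $\kappa\ge1$ and $r>0$.*

*Proof.* Part (a) follows from (7) and $|g_n(z)|\le e^{2|z|}$. In Case S the maximum principle covers $|\lambda|\le1$.

For (b), apply Lemma 2 on $|\zeta|\le1/100$. For large $\kappa$ it gives $|\rho(1)-1|\le1/2$ and $|y_1(1)|\ge e^{-|\lambda|}/C$. So at $x=1$,
$$|\varphi_1|\le\tfrac14|y_1|,\qquad|\varphi_2|\ge\tfrac34|y_1|.$$
For large $\kappa$ and either sign of $k$, Lemma 1 gives $|\psi_2|\le|\psi_1|$ and $|\psi_1|\ge e^{-5|k|}$ at $x=1$. Hence
$$|F_\kappa(\lambda,\pm k)|\ge e^{-5|k|-|\lambda|}/(2C).$$

Only the disc $|\lambda|\le1$ in Case S remains. There (8) gives $\hat u(1)=1+O(1/\kappa)$ and $\hat u'(1)=O(1/\kappa)$. By (9) and Lemma 1, $|E_\kappa|\ge e^{-5}/2$ on this disc for large $\kappa$.

Part (c) follows from (a), (b) and Jensen's formula. For the finitely many $\kappa<\kappa_0$, use $E_\kappa\not\equiv0$ in place of (b). ∎

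## 4. The difference of the Weyl functions is not exponentially small

For complex $\kappa$, let $\tilde y$ solve (3) on $[\frac12,1]$ with $\tilde y(\frac12)=(1,0)^T$. Consider the tube
$$\mathcal T=\{(\kappa,w)\in\mathbb C^2:\operatorname{Re}w>b+1+2|\operatorname{Im}\kappa|\}.$$
On $\mathcal T$, inequality (4) gives $|\tilde y_1|^2-|\tilde y_2|^2\ge1$. So $\tilde\rho=\tilde y_2/\tilde y_1$ has modulus less than $1$, and
$$\tilde\Phi(\kappa,w):=\tilde\rho(1)-\tilde\rho^0(1)\quad\text{is holomorphic on }\mathcal T,\text{ with }|\tilde\Phi|\le2.\tag{15}$$

For integer $\kappa\ge1$ and real $w>b+1$, inequality (4) also gives $|\tilde y_1(1)|\ge e^{(w-b)/2}$. Since $\det(\tilde y,y)$ is constant in $x$,
$$|\rho(1)-\tilde\rho(1)|\le e^{(b-w)/2}\,\frac{|y_2(1/2)|}{|y_1(1)|}.\tag{16}$$
The same bound holds for the free system.

### 4.1 One channel

Step 2 below is a local Borg–Marchenko theorem; see [Si, CG]. We prove the form we need by Bennewitz's method [Be].

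**Lemma 4.** *In Case D let $\kappa_*\ge1$ be nonexceptional. In Case S let $\kappa_*=0$. Then there are real numbers $w_t\in[t+b+1,\,2t+b+1]$ such that*
$$\log|\tilde\Phi(\kappa_*,w_t)|=o(t)\qquad(t\to\infty).$$

*Proof.* Put $G(s)=\frac12\tilde\Phi(\kappa_*,s+b+1)$, so that $|G|\le1$ for $\operatorname{Re}s>0$. If the lemma fails, there are $\varepsilon>0$ and $t_j\to\infty$ with $|G|\le e^{-\varepsilon t_j}$ on $[t_j,2t_j]$.

*Step 1: exponential decay.* Let $\omega$ be the harmonic measure of $[1,2]$ in $\{\operatorname{Re}s>0\}\setminus[1,2]$. The two-constants theorem gives
$$\log|G(s)|\le-\varepsilon t_j\,\omega(s/t_j).$$
By Hopf's lemma, $\omega(s)\ge cs$ for small $s>0$. Letting $j\to\infty$ gives $|G(s)|\le e^{-c\varepsilon s}$ for all $s>0$. Hence, for some $\gamma\in(0,\frac12)$,
$$\tilde\Phi(\kappa_*,w)=O(e^{-2\gamma w})\qquad(w\to+\infty).$$

*Step 2: local uniqueness.* Let $T(x,w)$ be the fundamental matrix of (3) with $\kappa=\kappa_*$ and $T(1,w)=I$. Put $P=T(T^0)^{-1}$ and fix $x\in[1-\gamma,1]$. Gronwall's inequality gives
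$$|T^{\pm1}|,\ |(T^0)^{\pm1}|\le Ce^{|\operatorname{Re}w|(1-x)}\qquad(|w|\ge1).$$
So on $|w|\ge1$ the function $P$ has exponential type and is bounded on the imaginary axis.

For large real $w$ put $Y=\tilde y/\tilde y_1(1)$ and $Z=T\,(0,1)^T$. By (6) and $|\tilde\rho|<1$, we have $|Y(x)|\le Ce^{-w(1-x)}$. Moreover $\det(Y,Z)=1$ and
$$P=(Y,Z)\begin{pmatrix}1&0\\-\tilde\Phi&1\end{pmatrix}(Y^0,Z^0)^{-1}.$$
It follows that
$$|P|\le|Y||Z^0|+|Z||Y^0|+|\tilde\Phi||Z||Z^0|\le C.$$

For real $w$, both $A$ and $A^0$ satisfy $A(-w)=\sigma_1\overline{A(w)}\sigma_1$ in Case D, and $A(-w)=\sigma_1A(w)\sigma_1$ in Case S. So $P$ is also bounded as $w\to-\infty$. The Phragmén–Lindelöf theorem, applied in each quadrant, shows that $P$ is bounded on $|w|\ge1$.

*Case D.* The function $P$ is entire in $w$, hence independent of $w$. In the identity $P'=AP-PA^0$, the coefficient of $w$ shows that $P$ commutes with $\sigma_3$. The diagonal entries then give $P=e^{i\theta\sigma_3}$. The $(1,2)$ entry gives (1) on $(1-\gamma,1)$, which contradicts the choice of $\kappa_*$.

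*Case S.* Here $y=M(u,u')^T$ with $M=\begin{pmatrix}1&1/w\\1&-1/w\end{pmatrix}$. The matrix $\hat P=M^{-1}PM$ is the corresponding quotient of fundamental matrices for
$$\hat A=\begin{pmatrix}0&1\\w^2+W&0\end{pmatrix}.$$
It is entire, even in $w$, and $O(|w|)$ at infinity. Hence it is independent of $w$.

In $\hat P'=\hat A\hat P-\hat P\hat A^0$, the coefficient of $w^2$ shows that $\hat P$ commutes with $J=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. Since $\det\hat P=1$ and $\hat P(1)=I$, we get $\hat P=I+c(x)J$. The equation becomes $c'J=c\sigma_3+WJ$. Thus $c=0$ and $W=0$ on $(1-\gamma,1)$, which contradicts $a=1$. ∎

**Remark.** Take $v\ne0$ supported in $[\frac12,1]$ with $\int v=0$. Fix $\kappa$, and define $p,q$ by (1) on all of $(0,1)$. Then $y=e^{i\theta\sigma_3}y^0$ and $F_\kappa\equiv1$. So an exceptional channel can have no resonances at all.

### 4.2 From one channel to almost all channels

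Convergence in $L^1_{\rm loc}$ does not by itself control values at integer $\kappa$. The next lemma supplies this control.

**Lemma 5.** *Let $G_t$ be holomorphic in $|\operatorname{Im}\nu|<\frac12$, with $|G_t|\le1$. Suppose that $\log|G_t(\nu_t)|=o(t)$ as $t\to\infty$, for some $\nu_t\in[0,2]$. Then there are $\varepsilon_t\to0$ such that $|G_t(\kappa/t)|\ge e^{-\varepsilon_tt}$ for all but at most $\varepsilon_tt$ integers $\kappa\in[t,2t)$.*

*Proof.* Let $X_1$ and $X_2$ be the open neighbourhoods of $[0,2]$ of radii $\frac16$ and $\frac13$. By (A), $t^{-1}\log|G_t|\to0$ in $L^1_{\rm loc}$. Taking Laplacians shows that the number $n$ of zeros $z_1,\dots,z_n$ of $G_t$ in $X_1$ is $o(t)$.

Put $G^*=G_t/\prod_j(\nu-z_j)$. The maximum principle on $X_2$ gives $|G^*|\le6^n$ there. Also $|G^*(\nu_t)|\ge3^{-n}|G_t(\nu_t)|$. So $n\log6-\log|G^*|$ is a nonnegative harmonic function on $X_1$ whose value at $\nu_t$ is $o(t)$. By Harnack's inequality, $\log|G^*|\ge-o(t)$ uniformly on $[0,2]$.

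Discard the at most $2n$ integers $\kappa$ with $|\kappa-t\operatorname{Re}z_j|<1$ for some $j$. Let $\sum'$ denote the sum over the remaining integers of $[t,2t)$. For each $j$,
$${\sum}'\log^+\frac1{|\kappa/t-z_j|}\le2\sum_{1\le l\le t}\log\frac tl\le2t.$$
Therefore
$${\sum}'\big(-\log|G_t(\kappa/t)|\big)\le2tn+o(t^2)\le\delta_tt^2$$
for some positive $\delta_t\to0$. All terms are nonnegative, so at most $\sqrt{\delta_t}\,t$ of them exceed $\sqrt{\delta_t}\,t$. Take $\varepsilon_t=\sqrt{\delta_t}+2n/t$. ∎

**Proposition 6.** *There is a set $\mathcal K\subset\mathbb N$ of density one such that, as $\kappa\to\infty$ in $\mathcal K$,*
$$\kappa^{-1}\log|\Phi_\kappa(\kappa\zeta)|\to0\quad\text{in }L^1_{\rm loc}(\{\operatorname{Re}\zeta>0\}).$$

*Proof.* If (1) held for two values of $\kappa$, subtraction would give $e^{2i\theta}=1$ near $1$. Then $v=p=q=0$ near $1$, which is impossible. So at most one $\kappa$ is exceptional, and we can fix $\kappa_*$ as in Lemma 4.

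By (15) and Lemma 4, the functions
$$G_t(\nu)=\tfrac12\tilde\Phi(t\nu,w_t)$$
satisfy the hypotheses of Lemma 5 with $\nu_t=\kappa_*/t$. Let $t$ run through the large powers of $2$. Let $\mathcal K$ consist of the integers in the blocks $[t,2t)$ at which the lower bound of Lemma 5 holds. This set has density one.

For $\kappa\in\mathcal K\cap[t,2t)$ put $\zeta_\kappa=w_t/\kappa\in[\frac12,3]$. Then
$$|\tilde\Phi(\kappa,\kappa\zeta_\kappa)|\ge e^{-o(\kappa)}.$$
At $w=\kappa\zeta_\kappa$, Lemma 2 gives $|y_2(\frac12)|\le C|y_1(\frac12)|\le C'|y_1(1)|$, and the same holds for $y^0$. By (16), $\Phi_\kappa-\tilde\Phi=O(e^{-\kappa/4})$ at this point. Hence
$$|\Phi_\kappa(\kappa\zeta_\kappa)|\ge e^{-o(\kappa)}.$$

Take any relatively compact subdomain of $\{\operatorname{Re}\zeta>0\}$ containing $[\frac12,3]$. For large $\kappa$, Lemma 2 shows that $\Phi_\kappa(\kappa\zeta)$ is holomorphic there and has modulus at most $1$. Now apply (A). ∎

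## 5. Proof of Theorem 3

**Part (i).** Put $\lambda=\kappa z$ and $\zeta=iz$, with $z$ in a compact subset of $\mathbb C_-$. There $|\sqrt{1+\zeta^2}-\zeta|\le1-c$ for some $c>0$. By (11) and Lemma 2,
$$\log|F^{\rm ph}_\kappa(\kappa z)|=O(1).\tag{17}$$

By (13), both $\kappa^{-1}\log|y_1(1)|$ and $\kappa^{-1}\log|y_1^0(1)|$ converge uniformly to
$$\operatorname{Re}\Big(\sqrt{1+\zeta^2}-1-\log\frac{1+\sqrt{1+\zeta^2}}2\Big).$$
By Stirling's formula,
$$\frac1\kappa\log\left|\frac{(\lambda-m)k^{2\kappa-1}}{((2\kappa-1)!!)^2}\right|\to2\big(\log|\zeta|+1-\log2\big).$$
Insert these limits and Proposition 6 into (10). Along $\mathcal K$ we obtain
$$\kappa^{-1}\log|F^{\rm un}_\kappa(\kappa z)-F^{\rm ph}_\kappa(\kappa z)|\to2\operatorname{Re}\eta(iz)\quad\text{in }L^1_{\rm loc}(\mathbb C_-).$$
The set where $\operatorname{Re}\eta(iz)=0$ has zero area. Together with (17), this shows that $\kappa^{-1}\log|F^{\rm un}_\kappa(\kappa z)|\to U(z)$ locally in measure on $\mathbb C_-$.

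The functions $u_\kappa(z)=\kappa^{-1}\log|E_\kappa(\kappa z)|$ are subharmonic on all of $\mathbb C$. By Lemma 3(a) they are locally uniformly bounded above. By §2.3 and the limits just found, they converge locally in measure on $\mathbb C$ to
$$U(z)\quad\text{(Case S)},\qquad U(z)+U(\bar z)\quad\text{(Case D)}.$$
By (B), their Laplacians converge on all of $\mathbb C$, including the real axis. Since $\Delta u_\kappa/2\pi=\kappa^{-1}\sum_{E_\kappa(\lambda)=0}\delta_{\lambda/\kappa}$, this proves (i) in Case S.

In Case D, the function $E_\kappa$ has no real zeros for large $\kappa$, by §2.3 and Lemma 3(b). Test the convergence against $\chi(\operatorname{Re}z-i|\operatorname{Im}z|)$, with $\chi\in C_c(\mathbb C)$, and divide by $2$. This gives (i).

**Part (ii).** We showed in Proposition 6 that at most one $\kappa$ is exceptional. If $v=0$, then (1) forces $V=0$ near $1$. If $q=0$, the real part of (1) reads
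$$\sin\theta\,\big(\kappa x^{-1}\sin\theta+m\cos\theta\big)=0.$$
Since $\theta(x)\to0$ as $x\to1$, this forces $\theta=0$ near $1$, and again $V=0$ near $1$. So in these two cases no $\kappa$ is exceptional.

Fix a nonexceptional $\kappa\ge1$. Put $w=t\zeta$, where $t\to\infty$ and $\zeta$ lies in a compact subset of $\{\operatorname{Re}\zeta>0\}$. The following estimates hold for both $y$ and $y^0$.

* By (4), $|y_1|^2-|y_2|^2$ increases strictly from $0$. Hence $|\rho|<1$ on $(0,1]$.
* By (5), $\rho'=-2w\rho+O(h)$ on $[\frac12,1]$. Hence $\rho(1)\to0$.
* By (7), $y_1(t^{-2})=t^{-2\kappa}(1+o(1))$. Integrating (6) from $t^{-2}$ gives $\log|y_1(x)|=x\operatorname{Re}w+O(\log t)$ on $[\frac12,1]$.

In particular $|\Phi_\kappa|\le2$. By (16) and Lemma 4, $\log|\Phi_\kappa(w_t)|=o(t)$. By (A), $t^{-1}\log|\Phi_\kappa(t\zeta)|\to0$ in $L^1_{\rm loc}$.

Formula (11) gives $\log|F^{\rm ph}_\kappa|=O(\log t)$. By (10) and conjugation symmetry,
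$$t^{-1}\log|E_\kappa(tz)|\to2|\operatorname{Im}z|$$
locally in measure on $\mathbb C$. Apply (B) as in part (i). It follows that $t^{-1}\sum_{\lambda\in\mathcal R_\kappa}\delta_{\lambda/t}$ converges to $1/\pi$ times Lebesgue measure on $\mathbb R$. Both remaining assertions follow. ∎

## 6. Proof of Theorems 1 and 2

In Case D take $d=3$ and first sum over $\kappa\ge1$ only. In both cases $\mathsf m_\kappa\sim2\kappa^{d-2}/(d-2)!$.

Put $\mu^{(\kappa)}=\kappa^{-1}\sum_{\lambda\in\mathcal R_\kappa}\delta_{\lambda/\kappa}$. Let $\chi\in C_c(\mathbb C)$ be supported in $|z|<\Lambda$. Then
$$r^{-d}\sum_{\kappa}\mathsf m_\kappa\sum_{\lambda\in\mathcal R_\kappa}\chi(\lambda/r)=\sum_\kappa\frac{\kappa\,\mathsf m_\kappa}{r^d}\int\chi\Big(\frac\kappa rz\Big)\,d\mu^{(\kappa)}(z).\tag{18}$$

By Lemma 3(b), only $\kappa\le100\Lambda r$ contribute when $r$ is large. By Lemma 3(c), each term is $O(1/r)$, uniformly in $\kappa$. So the terms with $\kappa\le\varepsilon r$ contribute $O(\varepsilon)$, and those with $\kappa\notin\mathcal K$ contribute $o(1)$.

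The same bounds hold with $\mu$ in place of $\mu^{(\kappa)}$. Indeed, passing to the limit in Lemma 3 shows that $\mu$ vanishes on $|z|<1/100$ and that $\mu(\{|z|\le s\})=O(s)$.

The functions $\chi(\nu\,\cdot)$ with $\varepsilon\le\nu\le100\Lambda$ have a common compact support and form a compact family in the supremum norm. The convergence in Theorem 3(i) is therefore uniform on this family. Thus we may replace $\mu^{(\kappa)}$ by $\mu$ in (18), with an error $O(\varepsilon)+o(1)$.

The resulting sum is asymptotically a Riemann sum in $\nu=\kappa/r$. Letting $r\to\infty$ and then $\varepsilon\to0$, we find that (18) tends to $\int\chi\,d\mu_d$. In Case D the negative $\kappa$ contribute the same amount. This proves the convergence of measures in both theorems.

The measure $\mu_d$ is locally finite and homogeneous of degree $d$, so it gives no mass to the unit circle. It remains to compute the mass of the unit disc. Using $\Delta|z|^{-d}=d^2|z|^{-d-2}$, we get
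$$\mu_d(\{|z|\le1\})=\frac2{d\,(d-2)!}\int|z|^{-d}\,d\mu=\frac d{\pi(d-2)!}\int\frac{U}{|z|^{d+2}}\,dA=c_d.$$
The integration by parts is valid because $U$ vanishes near $0$ and is $O(|z|)$. Undoing the scaling $a=1$ completes the proof. ∎

## 7. Proof of Theorem 4

We use the Jost–Pais reduction for semi-separable kernels, as in [GM]. Fix $\lambda\in\mathbb C_+$ and take $\operatorname{Im}k>0$. Since $\det(\psi,\varphi)'=v\,\psi^T\varphi$, the normalized Jost function is
$$F=\lim_{x\to\infty}\det(\psi,\varphi)=1+\int_0^\infty v\,\psi^T\varphi\,dx .$$
In the notation of [IK] this is $\mathfrak f^+/k_0$.

The free resolvent kernel is $\varphi^0(x)\psi(s)^T+K(x,s)$, where
$$K(x,s)=\big(\psi(x)\varphi^0(s)^T-\varphi^0(x)\psi(s)^T\big)\mathbf 1_{s<x}.$$
The regular solution satisfies $\varphi=\varphi^0-Kv\varphi$.

The weight $e(x)=(x/(1+x))^\kappa e^{x\operatorname{Im}k}$ is increasing, and $|\varphi^0|\le Ce(x)$, $|\psi|\le C/e(x)$. So the resolvent kernel is bounded, and $|K(x,s)|\le Ce(x)/e(s)$. Consequently $D$ and $F$ are the limits of the corresponding quantities for $v\mathbf 1_{[1/n,n]}$. For $D$ this follows from Hilbert–Schmidt convergence, and for $F$ from dominated convergence in the Volterra series.

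For a truncated $v$, the operator in the definition of $D$ is $I+K_v+\Pi$. Here $K_v=|v|^{1/2}K|v|^{1/2}\operatorname{sgn}v$ is a Hilbert–Schmidt Volterra operator, and $\Pi$ has rank at most one, with trace
$$\tau(\lambda)=\int_0^\infty v\,\psi^T\varphi^0\,dx .$$
We have $\det_2(I+K_v)=1$ and $(I+K_v)^{-1}|v|^{1/2}\varphi^0=|v|^{1/2}\varphi$. Hence
$$D=\det\big(I+(I+K_v)^{-1}\Pi\big)\,e^{-\tau}=Fe^{-\tau}.$$
By passing to the limit, this holds for all $v\in L^1$.

It remains to identify $\tau$. We have
$$\psi^T\varphi^0=\frac{\lambda+m}k(\hat h_\kappa\hat j_\kappa)(kx)+\frac{\lambda-m}k(\hat h_{\kappa-1}\hat j_{\kappa-1})(kx).$$
The function $\hat h_n\hat j_n$ is entire and bounded on $\overline{\mathbb C}_+$, and it tends to $i/2$ as $\operatorname{Im}z\to\infty$. It is purely imaginary on $i\mathbb R_+$, and its imaginary part on $\mathbb R$ is $\hat j_n^2$.

It follows that $\tau$ is holomorphic in $\mathbb C_+$ and continuous up to $\mathbb R\setminus\{\pm m\}$, where $\operatorname{Im}\tau=\Omega$. Moreover,
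$$|\tau(\lambda)|\le C\big(1+|\lambda-m|^{-1/2}+|\lambda+m|^{-1/2}\big).$$
By dominated convergence, $\tau_1=\tau-i\Omega_0$ tends to $0$ along every ray in $\mathbb C_+$.

Apply Cauchy's formula on large half-discs. The integrals over the arcs tend to $0$ by dominated convergence, so
$$\tau_1(\lambda)=\lim_{R\to\infty}\frac1{2\pi i}\int_{-R}^R\frac{\tau_1(t)}{t-\lambda}\,dt,\qquad 0=\lim_{R\to\infty}\frac1{2\pi i}\int_{-R}^R\frac{\tau_1(t)}{t-\bar\lambda}\,dt .$$
Adding the complex conjugate of the second identity to the first gives
$$\tau(\lambda)=i\Omega_0+\frac1\pi\lim_{R\to\infty}\int_{-R}^R\frac{\Omega(t)-\Omega_0}{t-\lambda}\,dt.$$
Since $F=De^{\tau}$, the theorem follows. ∎

## References

[BC] D. Borthwick, C. Crompton, *Resonance asymptotics for Schrödinger operators on hyperbolic space*, arXiv:1303.6660.

[Be] C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001).

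[C] T. Christiansen, *Schrödinger operators and the distribution of resonances in sectors*, Anal. PDE 5 (2012).

[CG] S. Clark, F. Gesztesy, *Weyl–Titchmarsh M-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators*, Trans. Amer. Math. Soc. 354 (2002).

[Cu] T. Cunningham, *Schrödinger operators with generic potentials achieve maximal resonance density*, arXiv:2606.09358.

[DV] T.-C. Dinh, D.-V. Vu, *Asymptotic number of scattering resonances for generic Schrödinger operators*, arXiv:1207.4273.

[GM] F. Gesztesy, K. A. Makarov, *(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited*, Integral Equations Operator Theory 47 (2003).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[IK] A. Iantchenko, E. Korotyaev, *Resonances for the radial Dirac operators*, arXiv:1404.6078.

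[IK2] A. Iantchenko, E. Korotyaev, *Resonances for Dirac operators on the half-line*, arXiv:1307.2478.

[Kh] A. Khochman, *Resonances and spectral shift function for the semi-classical Dirac operator*, arXiv:math/0610622.

[KM] E. Korotyaev, D. Mokeev, *Inverse resonance scattering for Dirac operators on the half-line*, arXiv:2003.12502.

[KuM1] J. Kungsman, M. Melgaard, *Poisson wave trace formula for perturbed Dirac operators*, arXiv:1403.5654.

[KuM2] J. Kungsman, M. Melgaard, *Existence of Dirac resonances in the semi-classical limit*, arXiv:1403.5653.

[Si] B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. 150 (1999).

[St] P. Stefanov, *Sharp upper bounds on the number of the scattering poles*, arXiv:math/0412536.

[T] B. Thaller, *The Dirac Equation*, Springer, 1992.

[Z1] M. Zworski, *Sharp polynomial bounds on the number of scattering poles of radial potentials*, J. Funct. Anal. 82 (1989).

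[Z2] M. Zworski, *Mathematical study of scattering resonances*, arXiv:1609.03550.
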